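\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\UH}{U_{\mathrm H}}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\lo}{\underline f}
\newcommand{\hi}{\overline f}
\newcommand{\er}{\widetilde r}
\newcommand{\ec}{\widetilde c}
\newcommand{\eR}{\widetilde R}
\newcommand{\re}{\rho_\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Linear Contextual Bandits with Knapsacks at Every Budget Scale}
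\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that learns from its own decisions usually pays for them out of a budget, which may be tiny compared with the number of opportunities it sees.
Linear contextual bandits with knapsacks model this situation with $T$ rounds, $d$ features and a budget $B$ on each resource.
Known regret bounds scale as $(1+\OPT/B)\sqrt T$. They are vacuous when $B<\sqrt T$, and whether they are optimal has been an open question.
This paper determines the minimax regret up to logarithmic factors.
We first prove a lower bound of order $\min\{\OPT,\ d\sqrt{\OPT}+d\cdot\OPT/\sqrt B\}$ for every budget and every value $\OPT\le T/2$.
We then give the MP-CB algorithm, which matches this bound in polynomial time without knowing $\OPT$.
The budget needed for learning is therefore of order $d^2$, and the horizon affects it only through logarithms.
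When contexts are adversarial, the same algorithm has competitive ratio $\widetilde O(\min\{T/B,\sqrt B/d\})$.
More generally, giving up an $\epsilon$ fraction of the stochastic optimum buys the ratio $\widetilde O(\min\{T/B,1/\epsilon\})$, and we show that this trade-off is optimal up to a logarithmic factor.
Finally, we extend the guarantees to function classes of bounded eluder dimension.
\end{abstract}

\section{Introduction}

Online platforms often have to learn and spend at the same time.
An auto-bidder may see millions of impressions and be able to pay for a few thousand.
A seller may have far more visitors than items in stock.
In each round, such a decision maker observes a context and takes an action, and only then learns what the action earned and what it consumed.
The standard model for this problem is \emph{contextual bandits with knapsacks} (CBwK).

This work studies the linear version of the model, introduced by \citet{AD16}.
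There are $T$ rounds and $m$ resources, each with budget $B$.
The expected reward and costs of an action are unknown linear functions of its $d$ features, and $\OPT$ denotes the value of the best policy.
Agrawal and Devanur proved a regret bound of\footnote{The notation $\widetilde O$ hides factors that are polylogarithmic in $m$, $T$ and the inverse failure probability.}
\begin{equation}\label{eq:old}
\widetilde O\left(\left(1+\frac{\OPT}{B}\right)d\sqrt T\right)
\end{equation}
for $B>dT^{3/4}$, and asked whether budgets of order $d\sqrt T$ can be handled.
Later work reached budgets of order $\sqrt T$ \citep{CGLS23,GL25}, with the same dependence of the regret on $T$, $B$ and $\OPT$.
There are two reasons to suspect that this is the limit.
(a) Below that scale, \eqref{eq:old} exceeds $\OPT$.
(b) For general policy classes, a budget of order $\sqrt T$ is provably necessary \citep{BLS14}.
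On the other hand, the linear model contains non-contextual bandits with knapsacks \citep{BKS18} and online stochastic packing \citep{DJSW19}, and in neither of these must the budget grow with the horizon.

\citet{LS22} raised the resulting question explicitly.
They asked whether the rate $(\OPT/B)\sqrt T$ and the accompanying budget conditions are tight, and noted that no matching lower bound was known for general $(T,B,\OPT)$.
The aim of this paper is to answer this question for the linear model.
The rate is not tight, and the correct one has no polynomial dependence on $T$.

\subsection{Our Contributions and Techniques}

Our results fall into three parts. The first two are summarized in Table~\ref{tab:summary}.

\paragraph{Bounds and impossibility results.}
With stochastic contexts, we show that every strategy has worst-case regret
\begin{equation}\label{eq:new}
\Omega\left(\min\left\{\OPT,\ d\sqrt{\OPT}+\frac{d\cdot\OPT}{\sqrt B}\right\}\right)
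\end{equation}
for every budget and every prescribed value $\OPT\le T/2$ (Theorem~\ref{thm:lb}).
We also limit how robust a good strategy can be.
If it loses at most an $\epsilon$ fraction of the optimum with stochastic contexts, then its competitive ratio with adversarial contexts is $\Omega(\min\{T/B,1/\epsilon\})$ (Theorem~\ref{thm:tradeoff}).

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
\textbf{Context Model} & Stochastic (regret) & Adversarial (competitive ratio)\\
\hline\hline
\textbf{Previous} & $\widetilde O((1+\OPT/B)\,d\sqrt T)$ & $T/B$, with an additive $\sqrt T$-type loss\\
\hline
\textbf{Bounds} & $\Omega(d\sqrt{\OPT}+d\cdot\OPT/\sqrt B)$ & $\Omega(\min\{T/B,1/\epsilon\})$\\
& (Theorem~\ref{thm:lb}) & (Theorem~\ref{thm:tradeoff})\\
\hline
\textbf{MP-CB} & $\widetilde O(d\sqrt{\OPT}+d\cdot\OPT/\sqrt B)$ & $\widetilde O(\min\{T/B,1/\epsilon\})$\\
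& (Corollary~\ref{cor:minimax}) & (Theorem~\ref{thm:adv})\\
\hline
\end{tabular}
\caption{Regret bounds are capped at $\OPT$. The last column concerns strategies that also have a stochastic guarantee, and $\epsilon$ is the fraction of the stochastic optimum that they may lose. Minimax regret corresponds to $\epsilon=\widetilde\Theta(d/\sqrt B)$.}
\label{tab:summary}
\end{table}

\paragraph{An algorithm that matches both bounds.}
We propose MP-CB (multiplicative prices with confidence bounds), which attains \eqref{eq:new} up to logarithmic factors (Theorem~\ref{thm:sto} and Corollary~\ref{cor:minimax}).
This improves the two terms of \eqref{eq:old} by factors of $\sqrt{T/\OPT}$ and $\sqrt{T/B}$.
For example, if $B=\OPT=T^{1/4}$, then \eqref{eq:old} is vacuous while our regret is $\widetilde O(dT^{1/8})$.
The algorithm has no exploration phase, solves no linear program, and knows neither $\OPT$ nor the context distribution.
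It does not need to know whether contexts are stochastic, and with adversarial contexts it attains the optimal trade-off (Theorem~\ref{thm:adv}).
Tuned for minimax regret, it has competitive ratio $\widetilde O(\min\{T/B,\sqrt B/d\})$.
This is polynomially better than the usual best-of-both-worlds ratio $T/B$ once $B$ is polynomially smaller than $(dT)^{2/3}$.

The key idea comes from the OGD-CB algorithm of \citet{Chen22} for budget throttling in second-price auctions.
That algorithm enters an auction when an optimistic reward $\er_t$ covers an optimistic cost $\ec_t$ at the current price $\lambda_t$.
It then updates the price with the same \emph{estimated} cost, and not with the realized one.
As a result, every action taken satisfies
\begin{equation}\label{eq:keyintro}
\lambda_t\cdot\ec_t\le\er_t .
\end{equation}
Chen et al.\ use this inequality to bound the price without any projection, and use the bounded price to control spending.
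In their setting $B/T$ is a constant, and the price updates and the estimates each contribute an error of order $\sqrt T$.

We remove both errors.
First, we make the step size proportional to the price.
Inequality \eqref{eq:keyintro} then charges the total movement of the prices to the reward collected, so the scale $\OPT/B$ never has to be estimated.
Estimating this scale is what caused the $T^{3/4}$ requirement of \citet{AD16}.
Second, we use confidence bounds whose total width is governed by the sum of the \emph{lower} bounds along the trajectory.
For a cost, this sum is exactly the quantity that the prices keep below $B$, and they do so deterministically.
The error in each cost is thus $\widetilde O(d\sqrt B)$, however many rounds are played.

\paragraph{Comparison between linear and general models.}
Our analysis uses linearity only to build the confidence bounds.
In Section~\ref{sec:general}, we build them for any class of bounded eluder dimension and metric entropy (Theorem~\ref{thm:eluder}).
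The $\sqrt T$ barrier of \citet{BLS14} therefore requires a class of large eluder dimension or entropy.

\subsection{Related Work}

We review CBwK, price-based online allocation, and the estimation tools that we rely on.

For $K$ arms without contexts, \citet{BKS18} prove the bound $\widetilde O(\sqrt{K\cdot\OPT}+\OPT\sqrt{K/B})$ and show that it is tight up to logarithms.
Our bound is its counterpart for linear contexts.
\citet{BLS14} and \citet{ADL16} treat general policy classes.
\citet{SS21} give a reduction based on sums of confidence widths that covers the linear model, and \citet{Han23} and \citet{SSF23} use regression oracles.
\citet{CGLS23} and \citet{GL25} handle budgets of order $\sqrt T$, the former also with signed costs.
\citet{SarkarSinha26} allow adversarial contexts and any $B$, but their algorithm may consume order $\sqrt T+B\log T$.
All of these contextual guarantees contain a term of order at least $\sqrt T$.
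\citet{Xu26} obtains polylogarithmic regret in a different regime, with finitely many context types, known costs, a unique dual solution and $B$ proportional to $T$.

When rewards and costs are visible before acting, $(1-\epsilon)$-approximations on stochastic inputs are known for $B$ of order $\epsilon^{-2}\log m$ \citep{KRTV18,AD15,DJSW19}.
Exponential prices give logarithmic ratios on adversarial inputs \citep{AAP93}.
The closest precedent for our price update is the exponential pricing of \citet{GSW25}, who show that unnormalized prices protect the budgets and tolerate an adversary who raises values.
Our update is a linearized form of theirs; in their setting the costs are known and the initial price is set from a rough estimate of $\OPT$.
Algorithms that combine low stochastic regret with the ratio $T/B$ are given by \citet{BG19}, \citet{BLM23}, \citet{CCK22} and \citet{Chen22}.
\citet{ISSS22} obtain a logarithmic ratio with adversarial \emph{outcomes}, against a fixed distribution over arms.
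In our adversarial model the outcomes remain stochastic, and the benchmark may change its action in every round.
Trade-offs between stochastic and adversarial guarantees were studied for AdWords by \citet{MOZ12}.

Our confidence bounds refine the ellipsoids of \citet{APS11} by variance weighting, following \citet{ZGS21}, \citet{Wag22} and \citet{ZG22}.
We prove the version that we need with a truncated method of mixtures, as in \citet{Faury20} and \citet{Ziemann24}.
The eluder dimension and the counting argument for it are due to \citet{RV13}.
Related variance-dependent and first-order bounds without knapsacks appear in \citet{JQRW24} and \citet{Bakh26}.
Theorem~\ref{thm:lb} adapts the hypercube lower bounds for linear bandits that go back to \citet{DHK08}.

\section{Model}

\paragraph{Basic settings.}
There are $T$ rounds and $m\ge1$ resources, each with budget $B\in[1,T]$.
Unequal budgets reduce to this case by scaling down the costs, with $B$ the smallest budget.
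We write $\rho\coloneqq B/T$, and we do \emph{not} treat $\rho$ as a constant.
In round $t$, the learner sees a \emph{context}, which is a finite set $\A_t\subseteq\X\subseteq\mathbb R^d$ of actions containing the null action $\mathbf 0$.
She picks $x_t\in\A_t$, earns a reward $y_{t,0}\in[0,1]$, and consumes $y_{t,i}\in[0,1]$ units of each resource $i\in[m]$.
Conditional on everything up to and including the choice of $x_t$, the mean of $y_{t,i}$ is
\[
f_i(x_t)=\ip{\theta_i}{x_t},\qquad i=0,1,\dots,m .
\]
The vectors $\theta_i$ are unknown, and the outcomes within a round may be correlated.
We assume that $\|\theta_i\|_2\le\sqrt d$, and that $\|x\|_2\le\sqrt d$ and $f_i(x)\in[0,1]$ for all $x\in\X$.
This includes the normalization of \citet{AD16}.
We write $r\coloneqq f_0$ and $c\coloneqq(f_1,\dots,f_m)$.

\paragraph{Information structure.}
The learner knows $T,B,d,m$.
She has bandit feedback: after acting, she sees the outcomes of $x_t$ and of no other action.
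We denote by $\mathcal H_t$ the history before $\A_t$ is revealed.

\paragraph{The strategy.}
A strategy maps $(\mathcal H_t,\A_t)$ to a possibly random action.
The budgets are hard, meaning that $\sum_t y_{t,i}\le B$ must hold almost surely for every $i\in[m]$.
The total reward is $U\coloneqq\sum_t y_{t,0}$.

\subsection{Context Model and Benchmark}

\paragraph{Stochastic contexts and regret.}
Here each $\A_t$ is drawn from an unknown distribution $F$, independently of $\mathcal H_t$.
A policy $\pi$ maps a context to a distribution over its actions, and the benchmark is
\[
\OPT\coloneqq T\cdot\sup_\pi\E_{\A\sim F,\,x\sim\pi(\A)}[r(x)]
\quad\text{s.t.}\quad
\E_{\A\sim F,\,x\sim\pi(\A)}[c_i(x)]\le\rho\quad\forall i\in[m].
\]
No strategy earns more than $\OPT$ in expectation \citep{AD16}. The regret is $\OPT-U$.

\paragraph{Adversarial contexts and competitive ratio.}
Here $\A_t$ may depend arbitrarily on $\mathcal H_t$.
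The benchmark chooses a distribution $\pi_t$ on each realized set $\A_t$ in hindsight:
\[
\UH\coloneqq\max_{\pi_1,\dots,\pi_T}\sum_{t=1}^T\E_{x\sim\pi_t}[r(x)]
\quad\text{s.t.}\quad
\sum_{t=1}^T\E_{x\sim\pi_t}[c_i(x)]\le B\quad\forall i\in[m].
\]
A strategy has competitive ratio $\alpha$ with additive loss $A$ if it guarantees $U\ge\UH/\alpha-A$.

\section{Bounds and Impossibility Results}\label{sec:lb}

This section gives the limits that our algorithm will meet.
Both results need only one resource. The proofs are in Appendix~\ref{app:lb}.

\subsection{Stochastic Contexts}

\begin{theorem}\label{thm:lb}
Let $d\ge2$, $1\le B\le T$ and $0<V\le T/2$.
For every strategy, there is a stochastic instance with $\OPT=V$ on which
\[
\OPT-\E[U]\ge\frac1{144}\min\left\{V,\ d\sqrt V+\frac{dV}{\sqrt B}\right\}.
\]
\end{theorem}

The proof hides a vertex of a hypercube, either in the rewards or in the costs.
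The learner sees only about $V$ units of reward and $B$ units of cost.
She therefore cannot detect a relative change of $1/\sqrt V$ or $1/\sqrt B$, respectively, in one coordinate, and these losses add up over the coordinates.
The bound does not come from slack in the benchmark.
For $d\ge128$ and $B\ge1024$, we show that half of it remains against a strategy that knows the instance.

\subsection{Adversarial Contexts}

\begin{theorem}\label{thm:tradeoff}
Let $d\ge2$, $1\le B\le T$ and $\epsilon>0$.
Suppose that a strategy has expected regret at most $\epsilon B$ on every stochastic instance with $\OPT=B$.
Then there is a fixed sequence of contexts on which $\UH\ge B/4$ and $\E[U]\le(\rho+\epsilon)B$.
In particular, if the strategy guarantees $\E[U]\ge\UH/\alpha-\epsilon B$ on all fixed sequences, then
\[
\alpha\ge\frac1{12}\min\left\{\frac TB,\frac1\epsilon\right\}.
\]
\end{theorem}

The instance offers one action that spends slowly and efficiently, and another that spends quickly at half the efficiency.
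A strategy with low regret must almost never use the second action.
The adversary then withdraws both actions after $B$ rounds.

\section{The MP-CB Algorithm and Performance}\label{sec:alg}

We describe the algorithm in Section~\ref{sec:thealg} and establish its basic properties in Section~\ref{sec:prices}.
Sections~\ref{sec:sto} and~\ref{sec:adv} treat the two context models.
Complete proofs are in Appendix~\ref{app:alg}.

\subsection{The Algorithm}\label{sec:thealg}

MP-CB runs one estimation procedure for each of $f_0,\dots,f_m$.
The following definition states what we need from it.
We drop the index $i$ while discussing a single function.

\begin{definition}\label{def:prop}
Consider a procedure that outputs, before each round $t$, functions $\lo_t\le\hi_t$ from $\X$ to $[0,1]$ with $\lo_t(\mathbf 0)=0$.
It is \emph{$(D,\delta')$-proportional} if, for any adaptive choice of actions, the following hold with probability at least $1-\delta'$:
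\begin{align}
\lo_t(x)\le f(x)&\le\hi_t(x)&&\forall t\le T,\ x\in\X,\label{eq:C1}\\
\sum_{t\le\tau}\left(\hi_t(x_t)-\lo_t(x_t)\right)&\le\sqrt{D\sum_{t\le\tau}\lo_t(x_t)}+D&&\forall\tau\le T.\label{eq:C2}
\end{align}
\end{definition}

An outcome in $[0,1]$ has variance at most its mean.
We can therefore obtain such a procedure by weighting each sample with the inverse of an upper bound on its mean.
Let $\kappa\coloneqq\sqrt{d\ln(4T)+\ln(1/\delta')}$, write $\|x\|_\Sigma\coloneqq\sqrt{x^\top\Sigma x}$, and define recursively
\begin{gather}\label{eq:ridge}
\begin{gathered}
\Sigma_t\coloneqq I+\sum_{s<t}\frac{x_sx_s^\top}{\nu_s},\qquad
\widehat\theta_t\coloneqq\Sigma_t^{-1}\sum_{s<t}\frac{x_sy_s}{\nu_s},\qquad
w_t(x)\coloneqq5\kappa\|x\|_{\Sigma_t^{-1}},\\
\lo_t(x)\coloneqq\left[\ip{\widehat\theta_t}{x}-w_t(x)\right]_0^1,\qquad
\hi_t(x)\coloneqq\left[\ip{\widehat\theta_t}{x}+w_t(x)\right]_0^1,\\
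\nu_t\coloneqq\lo_t(x_t)+2w_t(x_t)+1/T .
\end{gathered}
\end{gather}
Here $[\cdot]_0^1$ denotes clipping to $[0,1]$.

\begin{lemma}\label{lem:linear}
Procedure \eqref{eq:ridge} is $(D,\delta')$-proportional with $D=600\,\kappa^2d\ln(2T)$.
\end{lemma}

\begin{algorithm}[t]
\KwIn{$T$, $B$, $\epsilon$, and one estimation procedure for each of $f_0,\dots,f_m$.}
$\re\gets(1-\epsilon)\rho$,\quad $\eta\gets8\ln(2mT)/(\epsilon B)$,\quad $\lambda_1\gets(\eta/m,\dots,\eta/m)$\;
\For{$t\gets1$ \KwTo $T$}{
Observe $\A_t$\;
\tcc{Form optimistic estimates.}
$\er_t\gets\hi_{t,0}$,\quad $\ec_t\gets(\lo_{t,1},\dots,\lo_{t,m})$\;
\tcc{Act greedily at the current prices.}
Play $x_t\in\arg\max_{x\in\A_t}\{\er_t(x)-\ip{\lambda_t}{\ec_t(x)}\}$\;
\tcc{Update each price with the estimated cost.}
$\lambda_{t+1,i}\gets\lambda_{t,i}\left(1+\eta(\ec_{t,i}(x_t)-\re)\right)$ for all $i\in[m]$\;
Observe the outcomes and pass them to the estimation procedures\;
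\If{some remaining budget is less than $1$}{
Leave the loop and play $\mathbf 0$ in all remaining rounds\;
}
}
\caption{MP-CB}\label{alg:main}
\end{algorithm}

MP-CB is presented in Algorithm~\ref{alg:main}.
Its last test ensures that no budget is ever exceeded.
With \eqref{eq:ridge} and rank-one matrix updates, round $t$ takes $O(md^2|\A_t|)$ arithmetic operations.

For the rest of this section, we fix $\delta\in(0,1]$ and set $\delta'\coloneqq\delta/(5m)$.
We assume that all $m+1$ procedures are $(D,\delta')$-proportional, and that
\begin{equation}\label{eq:params}
D\ge\ln(5mT/\delta),\qquad 8\sqrt{D/B}\le\epsilon\le1/2 .
\end{equation}
The value of $D$ in Lemma~\ref{lem:linear} satisfies the first condition and is $\widetilde O(d^2)$.
We denote the last round of the loop by $T_0$, and write
\[
\eR\coloneqq\sum_{t\le T_0}\er_t(x_t),\qquad P\coloneqq\sum_{t\le T_0}\ip{\lambda_t}{\ec_t(x_t)}
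\]
for the estimated reward and the priced estimated cost.

\subsection{Prices and the Stopping Time}\label{sec:prices}

The null action has a nonnegative score, so the chosen action satisfies the vector form of \eqref{eq:keyintro}:
\begin{equation}\label{eq:key}
\ip{\lambda_t}{\ec_t(x_t)}\le\er_t(x_t)\le1 .
\end{equation}
In particular, $P\le\eR$.
The next lemma describes the prices. It holds on every trajectory, whether or not the estimates are correct.

\begin{lemma}\label{lem:price}
All prices are positive, and the following hold.
\begin{enumerate}
\item[(a)] $\|\lambda_t\|_1\le1/\re$ for all $t\le T_0+1$.
\item[(b)] $\re\sum_{t\le T_0}\|\lambda_t\|_1\le P+1$.
\item[(c)] $\sum_{i=1}^m\max_{t\le T_0}\lambda_{t,i}\le\eta(P+1)$.
\item[(d)] $\sum_{t\le T_0}\ec_{t,i}(x_t)\le(1-5\epsilon/8)B$ for all $i\in[m]$.
\end{enumerate}
\end{lemma}

Part (d) bounds the sum on the right side of \eqref{eq:C2} by $B$.
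Hence the true costs exceed their estimates by $O(\sqrt{DB})$ in total, and the margin in (d) absorbs this difference.

\begin{lemma}\label{lem:stop}
Fix $\gamma\in(0,1]$. In either context model, with probability at least $1-(2m+2)\delta'$, all procedures satisfy \eqref{eq:C1} and \eqref{eq:C2}, $T_0=T$, and
\[
U\ge(1-\gamma)^2\eR-\frac{9D}{4\gamma}.
\]
\end{lemma}

It remains to bound $\eR$ from below. Define the best true surplus at the current prices,
\[
\psi_t\coloneqq\max_{x\in\A_t}\{r(x)-\ip{\lambda_t}{c(x)}\}\in[0,1].
\]
On the event of Lemma~\ref{lem:stop}, the estimates are optimistic, so the chosen action has score at least $\psi_t$.
Summing over the rounds gives
\begin{equation}\label{eq:split}
\eR\ge\sum_{t=1}^T\psi_t+P .
\end{equation}

\subsection{Stochastic Contexts}\label{sec:sto}

\begin{theorem}\label{thm:sto}
With stochastic contexts and under \eqref{eq:params}, MP-CB guarantees with probability at least $1-\delta$ that
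\[
\OPT-U\le\epsilon\cdot\OPT+8\sqrt{D\cdot\OPT}.
\]
\end{theorem}

\begin{proof}[Proof Sketch]
There are three steps.

\textbf{Step 1.} Comparing with a scaled optimal policy shows that the conditional mean of $\psi_t$ is at least $(1-\epsilon)\OPT/T-\re\|\lambda_t\|_1$.

\textbf{Step 2.} By Lemma~\ref{lem:price}(b), the term $P$ in \eqref{eq:split} cancels the price terms up to an additive $1$.
Since $\psi_t\in[0,1]$ whatever the prices are, a multiplicative concentration bound applies to its sum.

\textbf{Step 3.} Lemma~\ref{lem:stop} converts the estimated reward into realized reward.
\end{proof}

The smallest admissible $\epsilon$ matches Theorem~\ref{thm:lb}.

\begin{corollary}\label{cor:minimax}
In the linear model, let $D=600\,d\ln(2T)\left(d\ln(4T)+\ln(5m/\delta)\right)$.
Run MP-CB with \eqref{eq:ridge} and $\epsilon=8\sqrt{D/B}$ if $B\ge256D$, and play $\mathbf 0$ throughout otherwise.
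With stochastic contexts, with probability at least $1-\delta$,
\[
\OPT-U\le\min\left\{\OPT,\ 8\sqrt{D\cdot\OPT}+16\,\OPT\sqrt{D/B}\right\}.
\]
Consequently, for $d\ge2$, $1\le B\le T$ and $0<V\le T/2$, the minimax expected regret over instances with $\OPT=V$ is
\[
\widetilde\Theta\left(\min\left\{V,\ d\sqrt V+dV/\sqrt B\right\}\right).
\]
\end{corollary}

Thus, for small $\epsilon$ and up to logarithms, a $(1-\epsilon)$ fraction of the optimum can be guaranteed exactly when $\min\{B,\OPT\}$ is at least of order $d^2/\epsilon^2$.

\subsection{Adversarial Contexts}\label{sec:adv}

\begin{theorem}\label{thm:adv}
Assume \eqref{eq:params}, fix $\gamma\in(0,1/2]$, and let
\[
\alpha\coloneqq\min\left\{\frac{T}{(1-\epsilon)B},\ \frac{8\ln(2mT)}{\epsilon}\right\}.
\]
With adversarial contexts, MP-CB guarantees with probability at least $1-\delta$ that
\[
U\ge(1-2\gamma)\frac{\UH}{\alpha}-\frac{4D}{\gamma}.
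\]
\end{theorem}

\begin{proof}[Proof Sketch]
We bound the right side of \eqref{eq:split} in two ways.

\textbf{Step 1.} We compare with the hindsight solution scaled by $\re$, as in \citet{Chen22}, and apply Lemma~\ref{lem:price}(b).
This gives $\eR\ge\re\UH-1$.

\textbf{Step 2.} We compare with the unscaled hindsight solution, and charge each resource its highest price.
Lemma~\ref{lem:price}(c) and $P\le\eR$ give $\eR\ge\UH/(\eta B)-1$.

\textbf{Step 3.} We apply Lemma~\ref{lem:stop} to the better of the two bounds.
\end{proof}

To compare with Theorem~\ref{thm:tradeoff}, take $\delta=1/T$ and $\gamma=1/4$.
By \eqref{eq:params}, the expected regret of MP-CB is at most $3\epsilon B$ when $\OPT=B$.
On fixed sequences, its ratio is at most $2\alpha$ with additive loss at most $16D+1\le\epsilon B$.
So for every $\epsilon$ allowed by \eqref{eq:params}, no strategy with these two losses has a ratio better by more than a factor $O(\ln(2mT))$.

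\section{Comparison between Linear and General Models}\label{sec:general}

We now explain why linear models escape the $\sqrt T$ barrier.
Let $\X$ be any set with a null action $\mathbf 0$.
Suppose that $f_0,\dots,f_m$ lie in a known class $\mathcal F$ of functions $\X\to[0,1]$ that vanish at $\mathbf 0$.

Small cardinality of $\mathcal F$ is not enough, as the construction of \citet{BLS14} shows.
Let $B$ and $n=T/B$ be integers, and take $n$ equally likely contexts.
Each has its own non-null action, which costs $1$.
One of these actions, chosen uniformly at random, pays $1$, and the others pay nothing.
Then $\OPT=B$.
A strategy can try at most $B$ actions, so it finds the paying one with probability at most $B/n$.
Its expected reward is therefore at most $(B^2/T)\cdot\OPT$, although $n+1$ functions describe all instances.

The difficulty is that trying one action says almost nothing about the others.
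The \emph{eluder dimension} of \citet{RV13} measures this effect.
At scale $1/T$, it is the largest $k$ for which there are $z_1,\dots,z_k\in\X$ and $\omega\ge1/T$ with the following property: for every $j\le k$, some $g,g'\in\mathcal F$ satisfy
\[
\sum_{l<j}(g(z_l)-g'(z_l))^2\le\omega^2
\qquad\text{and}\qquad
|g(z_j)-g'(z_j)|>\omega .
\]
In the example above, it is of order $n$.

\begin{theorem}\label{thm:eluder}
Suppose that $\mathcal F$ has eluder dimension at most $E\ge1$ at scale $1/T$, and a $(1/T)$-cover $\C\subseteq\mathcal F$ of size $N$ in the supremum norm.
Then there is a $(D,\delta')$-proportional procedure with
\[
D=O\left(E\left(1+\ln(N/\delta')\right)\ln^2(4T)\right).
\]
Theorems~\ref{thm:sto} and~\ref{thm:adv} hold with this $D$.
In particular, the stochastic regret is $O(\sqrt{D\cdot\OPT}+\OPT\sqrt{D/B})$ with probability at least $1-\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:eluder}.
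Its procedure enumerates the cover, so it need not be efficient.
The theorem applies, for instance, to generalized linear models whose link function has slope bounded above and below \citep{RV13}.

\section{Concluding Remarks}

We determined the minimax regret of linear contextual bandits with knapsacks, up to logarithmic factors, at every budget scale.
We also determined how much adversarial robustness is compatible with a given stochastic loss.
One algorithm attains both bounds.
Three questions remain.
We have not found the exact logarithmic factors.
Our lower bound uses exponentially many actions, so the dependence on $d$ may improve when contexts contain few actions.
Finally, our proofs rely on nonnegative costs and a null action, and do not cover general signed constraints.

\begin{thebibliography}{99}
\small
\bibitem[Abbasi-Yadkori et~al.(2011)]{APS11} Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari. Improved algorithms for linear stochastic bandits. In \emph{NeurIPS}, 2011.
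\bibitem[Agrawal and Devanur(2015)]{AD15} S.~Agrawal and N.~R. Devanur. Fast algorithms for online stochastic convex programming. In \emph{SODA}, 2015.
\bibitem[Agrawal and Devanur(2016)]{AD16} S.~Agrawal and N.~R. Devanur. Linear contextual bandits with knapsacks. In \emph{NeurIPS}, 2016.
\bibitem[Agrawal et~al.(2016)]{ADL16} S.~Agrawal, N.~R. Devanur, and L.~Li. An efficient algorithm for contextual bandits with knapsacks, and an extension to concave objectives. In \emph{COLT}, 2016.
\bibitem[Awerbuch et~al.(1993)]{AAP93} B.~Awerbuch, Y.~Azar, and S.~Plotkin. Throughput-competitive on-line routing. In \emph{FOCS}, 1993.
\bibitem[Badanidiyuru et~al.(2014)]{BLS14} A.~Badanidiyuru, J.~Langford, and A.~Slivkins. Resourceful contextual bandits. In \emph{COLT}, 2014.
\bibitem[Badanidiyuru et~al.(2018)]{BKS18} A.~Badanidiyuru, R.~Kleinberg, and A.~Slivkins. Bandits with knapsacks. \emph{Journal of the ACM}, 2018.
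\bibitem[Bakhtiari et~al.(2026)]{Bakh26} A.~Bakhtiari, A.~Ayoub, S.~Robertson, D.~Janz, and C.~Szepesv\'ari. Eluder dimension: localise it! arXiv:2601.09825, 2026.
\bibitem[Balseiro and Gur(2019)]{BG19} S.~R. Balseiro and Y.~Gur. Learning in repeated auctions with budgets: Regret minimization and equilibrium. \emph{Management Science}, 2019.
\bibitem[Balseiro et~al.(2023)]{BLM23} S.~R. Balseiro, H.~Lu, and V.~Mirrokni. The best of many worlds: Dual mirror descent for online allocation problems. \emph{Operations Research}, 2023.
\bibitem[Castiglioni et~al.(2022)]{CCK22} M.~Castiglioni, A.~Celli, and C.~Kroer. Online learning with knapsacks: The best of both worlds. In \emph{ICML}, 2022.
\bibitem[Chen et~al.(2022)]{Chen22} Z.~Chen, C.~Wang, Q.~Wang, Y.~Pan, Z.~Shi, Z.~Cai, Y.~Ren, Z.~Zhu, and X.~Deng. Dynamic budget throttling in repeated second-price auctions. arXiv preprint, 2022.
\bibitem[Chzhen et~al.(2023)]{CGLS23} E.~Chzhen, C.~Giraud, Z.~Li, and G.~Stoltz. Small total-cost constraints in contextual bandits with knapsacks, with application to fairness. In \emph{NeurIPS}, 2023.
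\bibitem[Dani et~al.(2008)]{DHK08} V.~Dani, T.~P. Hayes, and S.~M. Kakade. Stochastic linear optimization under bandit feedback. In \emph{COLT}, 2008.
\bibitem[Devanur et~al.(2019)]{DJSW19} N.~R. Devanur, K.~Jain, B.~Sivan, and C.~A. Wilkens. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. \emph{Journal of the ACM}, 2019.
\bibitem[Faury et~al.(2020)]{Faury20} L.~Faury, M.~Abeille, C.~Calauz\`enes, and O.~Fercoq. Improved optimistic algorithms for logistic bandits. In \emph{ICML}, 2020.
\bibitem[Ghuge et~al.(2025)]{GSW25} R.~Ghuge, S.~Singla, and Y.~Wang. Single-sample and robust online resource allocation. arXiv:2505.02963, 2025.
\bibitem[Guo and Liu(2025)]{GL25} H.~Guo and X.~Liu. On stochastic contextual bandits with knapsacks in small budget regime. In \emph{ICLR}, 2025.
\bibitem[Han et~al.(2023)]{Han23} Y.~Han, J.~Zeng, Y.~Wang, Y.~Xiang, and J.~Zhang. Optimal contextual bandits with knapsacks under realizability via regression oracles. In \emph{AISTATS}, 2023.
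\bibitem[Immorlica et~al.(2022)]{ISSS22} N.~Immorlica, K.~A. Sankararaman, R.~Schapire, and A.~Slivkins. Adversarial bandits with knapsacks. \emph{Journal of the ACM}, 2022.
\bibitem[Jia et~al.(2024)]{JQRW24} Z.~Jia, J.~Qian, A.~Rakhlin, and C.-Y. Wei. How does variance shape the regret in contextual bandits? arXiv:2410.12713, 2024.
\bibitem[Kesselheim et~al.(2018)]{KRTV18} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. Primal beats dual on online packing LPs in the random-order model. \emph{SIAM Journal on Computing}, 2018.
\bibitem[Li and Stoltz(2022)]{LS22} Z.~Li and G.~Stoltz. Contextual bandits with knapsacks for a conversion model. In \emph{NeurIPS}, 2022.
\bibitem[Mirrokni et~al.(2012)]{MOZ12} V.~Mirrokni, S.~Oveis Gharan, and M.~Zadimoghaddam. Simultaneous approximations for adversarial and stochastic online budgeted allocation. In \emph{SODA}, 2012.
\bibitem[Russo and Van~Roy(2013)]{RV13} D.~Russo and B.~Van~Roy. Eluder dimension and the sample complexity of optimistic exploration. In \emph{NeurIPS}, 2013.
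\bibitem[Sankararaman and Slivkins(2021)]{SS21} K.~A. Sankararaman and A.~Slivkins. Bandits with knapsacks beyond the worst case. In \emph{NeurIPS}, 2021.
\bibitem[Sarkar and Sinha(2026)]{SarkarSinha26} D.~Sarkar and A.~Sinha. A simple reduction scheme for constrained contextual bandits with adversarial contexts via regression. arXiv:2602.05019, 2026.
\bibitem[Slivkins et~al.(2023)]{SSF23} A.~Slivkins, K.~A. Sankararaman, and D.~J. Foster. Contextual bandits with packing and covering constraints: A modular Lagrangian approach via regression. In \emph{COLT}, 2023.
\bibitem[Wagenmaker et~al.(2022)]{Wag22} A.~Wagenmaker, Y.~Chen, M.~Simchowitz, S.~Du, and K.~Jamieson. First-order regret in reinforcement learning with linear function approximation: A robust estimation approach. In \emph{ICML}, 2022.
\bibitem[Xu(2026)]{Xu26} Z.~Xu. Reoptimization algorithms for contextual bandits with knapsack constraints. arXiv:2608.11383, 2026.
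\bibitem[Zhou and Gu(2022)]{ZG22} D.~Zhou and Q.~Gu. Computationally efficient horizon-free reinforcement learning for linear mixture MDPs. In \emph{NeurIPS}, 2022.
\bibitem[Zhou et~al.(2021)]{ZGS21} D.~Zhou, Q.~Gu, and C.~Szepesv\'ari. Nearly minimax optimal reinforcement learning for linear mixture Markov decision processes. In \emph{COLT}, 2021.
\bibitem[Ziemann(2024)]{Ziemann24} I.~Ziemann. A vector Bernstein inequality for self-normalized martingales. arXiv preprint, 2024.
\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:lb}}\label{app:lb}

\subsection{Proof of Theorem~\ref{thm:lb}}

\paragraph{Step 1: Two families of instances.}
Let $n\coloneqq\lfloor d/2\rfloor\ge d/3$ and $p\coloneqq V/T\le1/2$.
The context is the same in every round.
Besides $\mathbf 0$, it has one action for each $z\in\{\pm1\}^n$, with features $(\mathbf 1[z_j=1],\mathbf 1[z_j=-1])_{j\in[n]}$, padded with a zero if $d$ is odd.
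An instance is indexed by $\sigma\in\{\pm1\}^n$.
Let $h(z)$ be the Hamming distance from $z$ to $\sigma$.
Any function $a+b\,h(z)$ is linear in the features: in pair $j$, put $a/n$ on the coordinate that agrees with $\sigma_j$ and $a/n+b$ on the other.
\begin{itemize}
\item \emph{Family I.} Let $\Delta\coloneqq\min\{1/n,1/(2\sqrt V)\}$.
Costs are zero, and the reward of $z$ is Bernoulli with mean $p(1-\Delta h(z)/2)\in[p/2,p]$.
\item \emph{Family II, used when $\rho\le1/4$.} Let $\Delta\coloneqq\min\{1/n,1/(2\sqrt B)\}$.
The reward of $z$ is exactly $p$, and its cost is Bernoulli with mean $\rho(1+\Delta h(z))\in[\rho,2\rho]$.
\end{itemize}
In both families, all coefficients lie in $[0,1]$.
Always playing $\sigma$ is an optimal policy, so $\OPT=V$.
Let $z_t$ be the vertex played in round $t$, with $z_t\coloneqq(1,\dots,1)$ in null rounds, and let $H\coloneqq\sum_th(z_t)$.

\paragraph{Step 2: Bounding the regret by $H$.}
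We claim that in both families
\begin{equation}\label{eq:regH}
\OPT-\E[U]\ge p\Delta\,\E[H]/2 .
\end{equation}
In Family I, a non-null round loses $p\Delta h(z_t)/2$. A null round loses $p$, which is larger because $\Delta n\le1$.

In Family II, let $N_0$ be the number of null rounds, so that the expected regret is $p\,\E[N_0]$.
Taking expectations in the budget constraint gives
\[
\rho\,\E\Big[T-N_0+\Delta\sum_{t:\,x_t\ne\mathbf 0}h(z_t)\Big]\le\rho T .
\]
So the non-null rounds contribute at most $\E[N_0]$ to $\Delta\E[H]$.
The null rounds also contribute at most $\E[N_0]$, because $\Delta n\le1$.
Hence $\Delta\E[H]\le2\E[N_0]$, which gives \eqref{eq:regH}.

\paragraph{Step 3: Bounding $H$ from below.}
Let $\sigma$ and $\sigma'$ differ only in coordinate $j$.
The Kullback--Leibler divergence between Bernoulli laws with means $a$ and $b$ is at most $(a-b)^2/(b(1-b))$.
One round therefore contributes at most $p\Delta^2$ in Family I, and at most $2\rho\Delta^2$ in Family II.
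By the chain rule, the divergence between the two laws of the whole interaction is at most $V\Delta^2\le1/4$ and $2B\Delta^2\le1/2$, respectively.
By Pinsker's inequality, their total variation distance is at most $1/2$. Thus for every $t$,
\[
\Pr\nolimits_\sigma[z_{t,j}\ne\sigma_j]+\Pr\nolimits_{\sigma'}[z_{t,j}\ne\sigma'_j]\ge1/2 .
\]
Summing over $t$ and $j$ and averaging over $\sigma$, we find an instance with $\E[H]\ge nT/4$.
By \eqref{eq:regH}, its regret is at least $Vn\Delta/8$.

\paragraph{Step 4: Putting everything together.}
The two families give the bounds $\frac18\min\{V,n\sqrt V/2\}$ and $\frac18\min\{V,nV/(2\sqrt B)\}$.
If $\rho\le1/4$, we take the larger one.
If $\rho>1/4$, then $V<2B$, so $\sqrt V+V/\sqrt B\le3\sqrt V$, and we take the first.
In both cases the regret is at least $\frac18\min\{V,\frac n6(\sqrt V+V/\sqrt B)\}$.
Since $n\ge d/3$, the theorem follows.

\paragraph{Comparison with an informed strategy.}
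In Family I, a strategy that knows $\sigma$ earns $V$ in expectation.
In Family II, it can play $\sigma$ until it has consumed $\lfloor B\rfloor$ units.
Its consumption is then distributed as $\min\{S,\lfloor B\rfloor\}\ge B-1-|S-B|$, where $S$ is binomial with mean $B$ and variance at most $B$.
Its expected reward is $p/\rho$ times its expected consumption, and hence at least $V-2V/\sqrt B$.
For $n\ge64$ and $B\ge1024$, the loss $2V/\sqrt B$ is at most half of the bound for Family II.

\subsection{Proof of Theorem~\ref{thm:tradeoff}}

Let $\theta_0$ and $\theta_1$ be the first two unit vectors, and let the outcomes be deterministic.
The first two features of an action are then its reward and its cost; all other features are zero.
Consider the stochastic instance whose context is always
\[
\A\coloneqq\{\mathbf 0,\ (\rho,\rho),\ (1/2,1)\}.
\]
No action earns more than it costs, and always playing $(\rho,\rho)$ earns $B$. Thus $\OPT=B$.
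If $(1/2,1)$ is played $M$ times, then $U$ equals the total cost minus $M/2$, so $U\le B-M/2$.
The hypothesis therefore gives $\E[M]\le2\epsilon B$.

Now present $\A$ for $\lfloor B\rfloor$ rounds and $\{\mathbf 0\}$ afterwards.
Playing $(1/2,1)$ whenever it is available is feasible, so $\UH\ge\lfloor B\rfloor/2\ge B/4$.
In the first $\lfloor B\rfloor$ rounds, the strategy behaves as it does on the stochastic instance.
Hence $\E[U]\le\rho B+\E[M]/2\le(\rho+\epsilon)B$.
Finally, $\E[U]\ge\UH/\alpha-\epsilon B$ implies $1/\alpha\le4(\rho+2\epsilon)\le12\max\{\rho,\epsilon\}$.

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:alg}

If the algorithm leaves its loop early, we let the prices stay fixed and keep passing the null rounds to the estimation procedures.
All processes are then defined for $T$ rounds.

We use Ville's inequality: a nonnegative supermartingale that starts at $1$ stays at most $e^\ell$ forever with probability at least $1-e^{-\ell}$.
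We also use the following standard consequence.

\begin{lemma}\label{lem:conc}
Let $(\mathcal G_t)$ be a filtration.
Let $Y_t\in[0,1]$ be $\mathcal G_{t+1}$-measurable with $\mu_t\coloneqq\E[Y_t\mid\mathcal G_t]$, and let $a_t\in[-1,1]$ be $\mathcal G_t$-measurable.
Then $\E[e^{a_t(Y_t-\mu_t)}\mid\mathcal G_t]\le e^{a_t^2\mu_t}$.
Moreover, with probability at least $1-e^{-\ell}$,
\[
\sum_{t\le\tau}a_t(Y_t-\mu_t)\le\sum_{t\le\tau}a_t^2\mu_t+\ell\qquad\text{for all }\tau.
\]
\end{lemma}

\begin{proof}
The first claim follows from $e^u\le1+u+u^2$ for $|u|\le1$, since the conditional variance of $Y_t$ is at most $\mu_t$.
The second is Ville's inequality for $\exp(\sum_{t\le\tau}(a_t(Y_t-\mu_t)-a_t^2\mu_t))$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:linear}}

Clearly $\lo_t(\mathbf 0)=0$.
Since $\nu_s\ge1/T$, the trace of $\Sigma_t$ is at most $d(1+T^2)$. So for $t\le T+1$,
\begin{equation}\label{eq:det}
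\ln\det\Sigma_t\le d\ln(1+T^2)\le2d\ln(2T).
\end{equation}
Since $\nu_t\ge2w_t(x_t)$, we also have
\begin{equation}\label{eq:lev}
\|x_t\|_{\Sigma_t^{-1}}/\nu_t\le1/(10\kappa).
\end{equation}

\paragraph{Step 1: A supermartingale.}
Let $\xi_t\coloneqq y_t-f(x_t)$ and $M_t\coloneqq\sum_{s<t}x_s\xi_s/\nu_s$.
Let $\mathcal E_t$ be the event that $\|\widehat\theta_s-\theta\|_{\Sigma_s}\le5\kappa$ for all $s\le t$; the event $\mathcal E_0$ always holds.
On $\mathcal E_t$, Cauchy--Schwarz gives \eqref{eq:C1} in round $t$, and so $f(x_t)\le\hi_t(x_t)\le\nu_t$.
For $z\in\mathbb R^d$, define
\[
S_t(z)\coloneqq\exp\Big(\ip{z}{M_t}-\sum_{s<t}\frac{\ip{z}{x_s}^2}{\nu_s}\Big)\cdot
\mathbf 1\left[\|z\|_{\Sigma_t}\le\kappa\text{ and }\mathcal E_{t-1}\right].
\]
The indicator in $S_{t+1}(z)$ is determined once $x_t$ has been chosen, and it is at most the indicator in $S_t(z)$.
Suppose that it equals $1$.
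Then $a\coloneqq\ip{z}{x_t}/\nu_t$ satisfies $|a|\le1/10$ by \eqref{eq:lev}, and $S_{t+1}(z)=S_t(z)\exp(a\xi_t-a^2\nu_t)$.
By Lemma~\ref{lem:conc} and $f(x_t)\le\nu_t$, the last factor has conditional mean at most $1$.
Hence $S_t(z)$ is a nonnegative supermartingale.

So is its average $\overline S_t$ over the ball $\{z:\|z\|_2\le\kappa\}$, and $\overline S_1=1$.
By Ville's inequality, with probability at least $1-\delta'$ we have $\overline S_t\le1/\delta'$ for all $t$.

\paragraph{Step 2: Proof of \eqref{eq:C1}.}
On this event, we show that $\mathcal E_{t-1}$ implies $\mathcal E_t$.
Choose $z_0$ with $\|z_0\|_{\Sigma_t}=\kappa/2$ and $\ip{z_0}{M_t}=\frac\kappa2\|M_t\|_{\Sigma_t^{-1}}$, and let $\mathcal Z\coloneqq\{z:\|z-z_0\|_{\Sigma_t}\le\kappa/2\}$.
Every $z\in\mathcal Z$ satisfies $\|z\|_2\le\|z\|_{\Sigma_t}\le\kappa$.
So $\mathcal Z$ lies in the ball, and on $\mathcal Z$ the indicator in $S_t(z)$ equals $1$ and the subtracted sum is at most $\kappa^2$.
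By \eqref{eq:det}, $\mathcal Z$ occupies a fraction $2^{-d}(\det\Sigma_t)^{-1/2}\ge(4T)^{-d}$ of the ball.
Jensen's inequality on $\mathcal Z$ now gives
\[
\ln(1/\delta')\ge\ln\overline S_t\ge\frac\kappa2\|M_t\|_{\Sigma_t^{-1}}-\kappa^2-d\ln(4T).
\]
By the definition of $\kappa$, this means $\|M_t\|_{\Sigma_t^{-1}}\le4\kappa$.
Since $\widehat\theta_t-\theta=\Sigma_t^{-1}(M_t-\theta)$, we get $\|\widehat\theta_t-\theta\|_{\Sigma_t}\le4\kappa+\sqrt d\le5\kappa$.
By induction $\mathcal E_T$ holds, and \eqref{eq:C1} follows.

\paragraph{Step 3: Proof of \eqref{eq:C2}.}
Let $q_t\coloneqq\|x_t\|^2_{\Sigma_t^{-1}}/\nu_t$.
By \eqref{eq:lev}, $q_t\le\sqrt d/(10\kappa)\le1$, so $q_t\le2\ln(1+q_t)$.
Since $\det\Sigma_{t+1}=(1+q_t)\det\Sigma_t$, inequality \eqref{eq:det} gives
\[
\sum_{t\le T}\frac{w_t(x_t)^2}{\nu_t}=25\kappa^2\sum_{t\le T}q_t\le100\kappa^2d\ln(2T)\eqqcolon\Gamma .
\]
Put $W\coloneqq\sum_{t\le\tau}w_t(x_t)$ and $\Lambda\coloneqq\sum_{t\le\tau}\lo_t(x_t)$.
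By Cauchy--Schwarz, $W^2\le\Gamma\sum_{t\le\tau}\nu_t\le\Gamma(\Lambda+2W+1)$.
Solving for $W$ and using $\Gamma\ge1$, we obtain $W\le2\Gamma+\sqrt{\Gamma(\Lambda+1)}\le\sqrt{\Gamma\Lambda}+3\Gamma$.
The left side of \eqref{eq:C2} is at most $2W$, so \eqref{eq:C2} holds with $D=6\Gamma$.

\subsection{Proof of Lemma~\ref{lem:price}}

In this proof and the next, let $\zeta\coloneqq\epsilon/8\le1/16$. From \eqref{eq:params} we have
\begin{equation}\label{eq:zeta}
1\le D\le\zeta^2B,\qquad \eta=\frac{\ln(2mT)}{\zeta B}\le\zeta,\qquad \eta B\ge1 .
\end{equation}
Each update multiplies a price by at least $1-\eta>0$, so the prices are positive.
Summing the update over the resources gives
\begin{equation}\label{eq:pot}
\|\lambda_{t+1}\|_1=(1-\eta\re)\|\lambda_t\|_1+\eta\ip{\lambda_t}{\ec_t(x_t)} .
\end{equation}

For (a), note that $\|\lambda_1\|_1=\eta\le1/\re$.
If $\|\lambda_t\|_1\le1/\re$, then \eqref{eq:key} and \eqref{eq:pot} give $\|\lambda_{t+1}\|_1\le(1-\eta\re)/\re+\eta=1/\re$.

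For (b), summing \eqref{eq:pot} over $t\le T_0$ gives $0\le\|\lambda_{T_0+1}\|_1=\eta+\eta P-\eta\re\sum_{t\le T_0}\|\lambda_t\|_1$.

For (c), price $i$ starts at $\eta/m$ and increases by at most $\eta\lambda_{t,i}\ec_{t,i}(x_t)\ge0$ in round $t$. It suffices to sum over $t$ and $i$.

For (d), let $\Lambda_i\coloneqq\sum_{t\le T_0}\ec_{t,i}(x_t)$.
We use $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$, and $(a-b)^2\le a+b$ for $a,b\in[0,1]$.
Together with (a) and \eqref{eq:zeta}, they give
\[
\eta\left((1-\eta)\Lambda_i-(1+\eta)\re T_0\right)
\le\ln\frac{\lambda_{T_0+1,i}}{\lambda_{1,i}}
\le\ln\frac{mT}{(1-\epsilon)\eta B}
\le\ln(2mT)=\eta\zeta B .
\]
Since $\eta\le\zeta$ and $\re T_0\le(1-8\zeta)B$, it follows that
\[
(1-\zeta)\Lambda_i\le(1+\zeta)(1-8\zeta)B+\zeta B\le(1-6\zeta)B\le(1-\zeta)(1-5\zeta)B .
\]

\subsection{Proof of Lemma~\ref{lem:stop}}

We apply Lemma~\ref{lem:conc} with $\ell=\ln(1/\delta')\le D$, taking $a_t=\zeta$ for each cost and $a_t=-\gamma$ for the reward.
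With probability at least $1-(2m+2)\delta'$, all $m+1$ procedures satisfy \eqref{eq:C1} and \eqref{eq:C2}, and for all $\tau\le T$ and $i\in[m]$,
\begin{equation}\label{eq:realized}
\sum_{t\le\tau}y_{t,i}\le(1+\zeta)\sum_{t\le\tau}c_i(x_t)+\frac D\zeta,
\qquad
\sum_{t\le\tau}y_{t,0}\ge(1-\gamma)\sum_{t\le\tau}r(x_t)-\frac D\gamma .
\end{equation}
We work on this event.

\paragraph{Step 1: The stopping time.}
Lemma~\ref{lem:price}(d) gives $\Lambda_i\le(1-5\zeta)B$. By \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:zeta},
\[
\sum_{t\le T_0}c_i(x_t)\le\Lambda_i+\sqrt{D\Lambda_i}+D\le(1-5\zeta+\zeta+\zeta^2)B\le(1-3\zeta)B .
\]
By \eqref{eq:realized}, the realized consumption through round $T_0$ is at most
\[
(1+\zeta)(1-3\zeta)B+\zeta B\le(1-\zeta)B\le B-1 ,
\]
where we used $\zeta B\ge\zeta^2B\ge1$.
So the stopping test is not triggered in round $T_0$, and $T_0=T$.

\paragraph{Step 2: The reward.}
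Let $R\coloneqq\sum_tr(x_t)$. By \eqref{eq:C1} and \eqref{eq:C2},
\[
\eR\le R+\sqrt{DR}+D\le(1+\gamma)R+\frac{5D}{4\gamma}.
\]
Hence $R\ge(1-\gamma)\eR-5D/(4\gamma)$. Substituting this into \eqref{eq:realized} completes the proof.

\subsection{Proof of Theorem~\ref{thm:sto}}

If $\OPT<D$, the claim follows from $U\ge0$.
Otherwise, let $\gamma\coloneqq\sqrt{D/\OPT}\le1$. This number is used only in the analysis.

\paragraph{Step 1: The expected surplus.}
Let $\overline\psi_t\coloneqq\E[\psi_t\mid\mathcal H_t]$.
The price $\lambda_t$ is determined by $\mathcal H_t$, and $\A_t$ is independent of $\mathcal H_t$.
For any feasible policy $\pi$, the maximum defining $\psi_t$ is at least the surplus of following $\pi$ with probability $1-\epsilon$ and playing $\mathbf 0$ otherwise.
Taking expectations, and then the supremum over $\pi$, gives
\[
\overline\psi_t\ge(1-\epsilon)\OPT/T-\re\|\lambda_t\|_1 .
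\]

\paragraph{Step 2: The estimated reward.}
By Lemma~\ref{lem:conc} with $\mathcal G_t=\mathcal H_t$ and $a_t=-\gamma$, with probability at least $1-\delta'$ we have $\sum_t\psi_t\ge(1-\gamma)\sum_t\overline\psi_t-D/\gamma$.
We intersect this event with that of Lemma~\ref{lem:stop}.
The total failure probability is at most $(2m+3)\delta'\le\delta$.
Now \eqref{eq:split}, Step 1 and Lemma~\ref{lem:price}(b) give
\[
\eR\ge(1-\gamma)\big((1-\epsilon)\OPT-P-1\big)-\frac D\gamma+P
\ge(1-\gamma)(1-\epsilon)\OPT-\frac{2D}\gamma .
\]

\paragraph{Step 3: The realized reward.}
By Lemma~\ref{lem:stop},
\[
U\ge(1-\gamma)^3(1-\epsilon)\OPT-\frac{5D}\gamma
\ge(1-\epsilon)\OPT-3\gamma\,\OPT-\frac{5D}\gamma
=(1-\epsilon)\OPT-8\sqrt{D\cdot\OPT}.
\]

\subsection{Proof of Corollary~\ref{cor:minimax}}

The regret never exceeds $\OPT$.
If $B<256D$, then $16\sqrt{D/B}>1$ and there is nothing more to prove.
Otherwise \eqref{eq:params} holds, and we apply Lemma~\ref{lem:linear} and Theorem~\ref{thm:sto}.
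For the expected regret, take $\delta=1/T$.
The failure event contributes at most $\OPT/T\le\min\{1,\OPT\}\le\sqrt{\OPT}$.
The lower bound is Theorem~\ref{thm:lb}, with $m-1$ additional resources that are never consumed.

\subsection{Proof of Theorem~\ref{thm:adv}}

We work on the event of Lemma~\ref{lem:stop}.
Let $r_t^*$ and $c_t^*$ be the mean reward and cost vector of an optimal hindsight solution in round $t$.
Then $\sum_tr_t^*=\UH$ and $\sum_tc^*_{t,i}\le B$, and $\psi_t\ge\max\{0,\ r_t^*-\ip{\lambda_t}{c_t^*}\}$.

\paragraph{Step 1: The ratio $1/\re$.}
Since $\re\le1$ and $c_{t,i}^*\le1$, we have $\psi_t\ge\re(r_t^*-\|\lambda_t\|_1)$.
By \eqref{eq:split} and Lemma~\ref{lem:price}(b),
\[
\eR\ge\re\UH-\re\sum_t\|\lambda_t\|_1+P\ge\re\UH-1 .
\]

\paragraph{Step 2: The ratio $\eta B$.}
By Lemma~\ref{lem:price}(c),
\[
\sum_t\psi_t\ge\UH-B\sum_{i=1}^m\max_t\lambda_{t,i}\ge\UH-\eta B(P+1).
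\]
Combining this with \eqref{eq:split}, $\eta B\ge1$ and $P\le\eR$, we obtain
\[
\UH\le\eR+(\eta B-1)P+\eta B\le\eta B(\eR+1).
\]

\paragraph{Step 3: Putting everything together.}
Since $\alpha=\min\{1/\re,\eta B\}$, the two steps give $\eR\ge\UH/\alpha-1$.
Lemma~\ref{lem:stop} then yields
\[
U\ge(1-\gamma)^2\frac{\UH}\alpha-1-\frac{9D}{4\gamma}\ge(1-2\gamma)\frac{\UH}\alpha-\frac{4D}\gamma .
\]

\section{Proof of Theorem~\ref{thm:eluder}}\label{app:eluder}

Let $\ell\coloneqq1+\ln(N/\delta')$.
The procedure keeps nested sets $\C_t\subseteq\C$, starting from $\C_1\coloneqq\C$:
\begin{gather*}
\lo_t(x)\coloneqq\Big[\min_{g\in\C_t}g(x)-1/T\Big]_0^1,\qquad
\hi_t(x)\coloneqq\Big[\max_{g\in\C_t}g(x)+1/T\Big]_0^1,\qquad
\nu_t\coloneqq\max_{g\in\C_t}g(x_t)+1/T,\\
L_t(g)\coloneqq\sum_{s\le t}\frac{(g(x_s)-y_s)^2}{\nu_s},\qquad
\C_{t+1}\coloneqq\Big\{g\in\C_t:L_t(g)\le\min_{g'\in\C_t}L_t(g')+8\ell\Big\}.
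\end{gather*}
These sets are never empty, and $\lo_t(\mathbf 0)=0$.
Fix $g^*\in\C$ with $\|g^*-f\|_\infty\le1/T$.

\paragraph{Step 1: Proof of \eqref{eq:C1}.}
For $g\in\C$, let $a_s\coloneqq(g(x_s)-g^*(x_s))/(4\nu_s)$ if $g,g^*\in\C_s$, and $a_s\coloneqq0$ otherwise.
Then $|a_s|\le1/4$, and $f(x_s)\le\nu_s$ whenever $a_s\ne0$.
We apply Lemma~\ref{lem:conc} with a union bound over $\C$.
Replacing $f$ by $g^*$ changes the sum by at most $1/4$.
So with probability at least $1-\delta'$, for all $g\in\C$ and $t\le T$,
\[
\sum_{s\le t}a_s(y_s-g^*(x_s))\le\sum_{s\le t}a_s^2\nu_s+\ell .
\]
Let $Q_t(g)\coloneqq\sum_{s\le t}(g(x_s)-g^*(x_s))^2/\nu_s$.
If $g,g^*\in\C_t$, then $\sum_{s\le t}a_s^2\nu_s=Q_t(g)/16$, and
\[
L_t(g)-L_t(g^*)=Q_t(g)-8\sum_{s\le t}a_s(y_s-g^*(x_s))\ge Q_t(g)/2-8\ell .
\]
By induction, $g^*$ is never removed, which proves \eqref{eq:C1}.
The same inequality shows that every $g\in\C_{t+1}$ has $Q_t(g)\le32\ell$. Therefore,
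\begin{equation}\label{eq:pair}
\sum_{s<t}\frac{(g(x_s)-g'(x_s))^2}{\nu_s}\le128\ell\qquad\text{for all }g,g'\in\C_t .
\end{equation}

\paragraph{Step 2: The weighted widths.}
Let $g_t$ and $g_t'$ maximize and minimize $g(x_t)$ over $\C_t$, and let $w_t\coloneqq g_t(x_t)-g_t'(x_t)\le\min\{1,\nu_t\}$.
We bound $\sum_tw_t^2/\nu_t$.
The rounds with $w_t\le1/T$ contribute at most $1$.
We group the other rounds by the conditions $w_t\in(\omega,2\omega]$ and $\nu_t\in(\nu,2\nu]$, where $\omega,\nu\in\{2^k/T:k=0,1,\dots\}$.
There are at most $\log_2^2(4T)$ nonempty groups.

Fix a group, and place its rounds into bins in chronological order.
Round $t$ goes into the first bin, possibly a new one, whose current members $s$ satisfy $\sum_s(g_t(x_s)-g_t'(x_s))^2\le\omega^2$.
By \eqref{eq:pair}, this sum taken over all earlier rounds of the group is at most $256\ell\nu$.
So at most $256\ell\nu/\omega^2+1$ bins are used.
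By the definition of the eluder dimension, each bin holds at most $E$ rounds.
Each round contributes at most $4\omega^2/\nu$, and $\omega^2\le w_t\le2\nu$.
The group thus contributes at most $E(1024\ell+8)$. Altogether,
\[
\sum_{t\le T}\frac{w_t^2}{\nu_t}\le1033\,E\ell\log_2^2(4T)\eqqcolon\Gamma .
\]

\paragraph{Step 3: Proof of \eqref{eq:C2}.}
Put $W\coloneqq\sum_{t\le\tau}w_t$ and $\Lambda\coloneqq\sum_{t\le\tau}\lo_t(x_t)$.
Since $\nu_t\le\lo_t(x_t)+w_t+2/T$, Cauchy--Schwarz gives $W^2\le\Gamma(\Lambda+W+2)$.
Hence $W\le\sqrt{\Gamma\Lambda}+3\Gamma$.
The left side of \eqref{eq:C2} is at most $W+2$, so \eqref{eq:C2} holds with $D=5\Gamma$.

For $\delta'=\delta/(5m)$, this $D$ is at least $\ln(5mT/\delta)$.
The proofs of Theorems~\ref{thm:sto} and~\ref{thm:adv} use the estimation procedures only through Definition~\ref{def:prop}, so both theorems apply.
The final regret bound follows by choosing $\epsilon$ as in Corollary~\ref{cor:minimax}.

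\end{document}
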